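\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\def\n{\nabla}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\k{\kappa}
\def\E{\mathbb E}
\def\dd{\mathfrak d}
\def\cD{\mathcal D}
\def\cN{\mathcal N}
\def\cZ{\mathcal Z}

\begin{document}

\title[The first eigenvalue of closed K\"ahler manifolds]{The first eigenvalue of closed K\"ahler manifolds with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first nonzero eigenvalue of a closed K\"ahler manifold with $\Ric\ge-k$ and diameter at most $D$ is at least $cD^{-2}\exp(-C(kD^2)^{2/3})$, with absolute constants. The optimal dimension-free Riemannian exponent is $kD^2/8$. In complex dimension $m$, we lower the factor $m^{1/2}$ in the Li--Yau exponent to $m^{1/6}$. When $\Ric\ge K$ and $|K|D^2$ is small, we find the exact optimal bound in every dimension: it is the one for Riemann surfaces. We also show that an estimate of Li and Wang, which they expected to be sharp, is sharp for convex domains but not for closed manifolds.
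\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $n$. Denote by $\mu_1$ the first nonzero eigenvalue of its Laplacian, with the Neumann condition if there is a boundary. Li and Yau \cite{LY80} bounded $\mu_1$ from below in terms of dimension, diameter and Ricci curvature. The optimal bound is due to Zhong and Yang \cite{ZY84} in nonnegative curvature and to Kr\"oger \cite{Kr92} in general; see also \cite{BQ00,AC13}. To state it, let $c_\k$ solve $c_\k''+\k c_\k=0$ with $c_\k(0)=1$, $c_\k'(0)=0$, and put $T_\k=-c_\k'/c_\k$.

\begin{theorem}[Kr\"oger]\label{Kroger}
Suppose that $\Ric\ge K$, that the diameter is $D$, and that $\partial M$ is empty or convex. Then $\mu_1\ge\bar\mu(n,K,D)$, the first nonzero Neumann eigenvalue on $[-D/2,D/2]$ of
\[
\vp''-(n-1)T_{K/(n-1)}\vp'=-\mu\vp .
\]
\end{theorem}

This is sharp among closed Riemannian manifolds. For $K=-k<0$ and $kD^2\to\infty$, it behaves as follows:
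\begin{equation}\label{laws}
\log(D^2\bar\mu)\sim-\tfrac12\sqrt{n-1}\,(kD^2)^{1/2}\quad(n\text{ fixed}),\qquad
\inf_n\log(D^2\bar\mu)\sim-\tfrac18kD^2 .
\end{equation}

On a closed K\"ahler manifold with $\Ric\ge K>0$, Lichnerowicz \cite{Li58} proved the stronger estimate $\mu_1\ge2K$. Li and Wang \cite{LW20} looked for K\"ahler improvements that involve the diameter, and obtained the following one by splitting the Ricci curvature into two parts.

\begin{theorem}[Li--Wang]\label{LW}
Let $M$ be a compact K\"ahler manifold of complex dimension $m$ and diameter $D$, with empty or strictly convex boundary. Suppose that the holomorphic sectional curvature is at least $4\k_1$ and the orthogonal Ricci curvature is at least $2(m-1)\k_2$. Then $\mu_1\ge\bar\mu_{LW}(m,\k_1,\k_2,D)$, the first nonzero Neumann eigenvalue on $[-D/2,D/2]$ of
\[
\vp''-\big(2(m-1)T_{\k_2}+T_{4\k_1}\big)\vp'=-\mu\vp .
\]
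\end{theorem}

They expected this to be sharp for $\k_1=\k_2\neq0$, where the model is a complex space form. For $\k_1=\k_2<0$ and $k=2(m+1)|\k_1|$, the exponent of decay is $m(2m+2)^{-1/2}(kD^2)^{1/2}$, so it still grows like $m^{1/2}$. Explicit versions of Theorem \ref{LW} appear in \cite{RS22}. Diameter-free bounds under positive holomorphic sectional curvature were found in \cite{WY25}, and the optimal one in \cite{FWY26}.

In this paper we assume only a lower Ricci bound. Our first main theorem shows that closed K\"ahler manifolds obey a different law from \eqref{laws}.

\begin{theorem}\label{main1}
There are absolute constants $c,C>0$ with the following property. If $M$ is a closed K\"ahler manifold of complex dimension $m$ with $\Ric\ge-k$, $k\ge0$, and diameter at most $D$, then
\[
\mu_1\ge\frac{c}{D^2}\exp\Big(-C\min\big\{(kD^2)^{2/3},\ m^{1/6}(kD^2)^{1/2}\big\}\Big).
\]
\end{theorem}

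Thus the dimension-free exponent drops from $kD^2$ to $(kD^2)^{2/3}$, and the dimensional factor drops from $m^{1/2}$ to $m^{1/6}$. In particular, for large $m$ and $kD^2$, the gap is exponentially larger than the complex hyperbolic model predicts. Our second main theorem gives the exact answer at small scales.

\begin{theorem}\label{main2}
For every $m$ there is $\e_m>0$ with the following property. If $M$ is a closed K\"ahler manifold of complex dimension $m$ with $\Ric\ge K$ and diameter at most $D$, and $|K|D^2\le\e_m$, then
\[
\mu_1\ge\bar\mu(2,K,D).
\]
This bound is optimal for all such $m$, $K$ and $D$.
\end{theorem}

For $m\ge2$ and small $|K|D^2\ne0$, this is strictly stronger than Theorem \ref{Kroger}, and than Theorem \ref{LW} with $\k_1=\k_2$; see \eqref{expansion}. So the latter is not sharp for closed manifolds. With a boundary, however, the expectation of Li and Wang is correct. This also shows that closedness is essential in both of our main theorems.

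\begin{theorem}\label{main3}
Let $\k\in\mathbb R$ and $D>0$, with $D<\pi/(2\sqrt\k)$ if $\k>0$. The complex space form of holomorphic sectional curvature $4\k$ contains smooth strictly convex domains of diameter at most $D$ whose $\mu_1$ is arbitrarily close to $\bar\mu_{LW}(m,\k,\k,D)$.
\end{theorem}

We do not claim that the exponents in Theorem \ref{main1} are optimal. Examples show that $2/3$ cannot be replaced by a number below $1/2$. Since $C$ is not optimized, the second entry of the minimum improves on the earlier bounds only for large $m$. The number $\e_m$ is not explicit, and we do not know whether Theorem \ref{main2} holds without the smallness assumption.

To prove Theorem \ref{main1}, we use Yau's theorem to turn a small eigenvalue into a K\"ahler potential of large oscillation. Auxiliary Monge--Amp\`ere equations were used for linear estimates by Guo, Phong, Song and Sturm \cite{GPS,GPSS}, under hypotheses on the K\"ahler class and the volume form. The new ingredient here is a dimension-free Harnack estimate for potentials that needs only a Ricci bound.

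The proof of Theorem \ref{main2} uses Klartag's needle decomposition \cite{Kl17}, with a division into long and short needles as in \cite{CMS23}. The K\"ahler condition gives no gain on an individual needle, only on average. Averaged K\"ahler--Bochner formulas were used in comparison geometry by Munteanu \cite{Mu09} and Liu \cite{Liu14}.

Section 2 collects the K\"ahler facts we need. The Harnack estimate is proved in Section 3 and Theorem \ref{main1} in Section 4. Sections 5 and 6 prove the inequality in Theorem \ref{main2}. Section 7 contains the examples.

\section{Preliminaries on K\"ahler Manifolds}

Until Section 7, $(M,g,J)$ is a closed connected K\"ahler manifold with K\"ahler form $\omega$ and real dimension $n=2m$. We write $\Delta=\dv\n$, $P_t=e^{t\Delta}$ and $dd^c=2i\partial\bar\partial$. For a function $\psi$ and a vector $X$, put
\[
L\psi(X)=dd^c\psi(X,JX)=\n^2\psi(X,X)+\n^2\psi(JX,JX).
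\]

By Yau's theorem \cite{Ya78}, for every smooth $\theta>0$ of mean one there is a smooth $\vp$ with $\omega+dd^c\vp>0$ and $(\omega+dd^c\vp)^m=\theta\omega^m$. Applying $x-1\ge\log x$ to the eigenvalues of $\omega+dd^c\vp$ gives
\begin{equation}\label{yau}
L\vp(X)\ge-|X|^2,\qquad \Delta\vp\ge\log\theta .
\end{equation}

Let $\n^2_+U$ and $\n^2_-U$ be the $J$-invariant and $J$-anti-invariant parts of $\n^2U$. Stokes' theorem for $(dd^cU)^2\wedge\omega^{m-2}$ (the case $m=1$ is trivial) and Bochner's formula give
\begin{equation}\label{bochner}
\int(\Delta U)^2=2\int|\n^2_+U|^2=2\int\big(|\n^2_-U|^2+\Ric(\n U,\n U)\big).
\end{equation}
By density this holds for all $U\in W^{2,2}(M)$. For a unit vector $e$ we have
\begin{equation}\label{diag}
2|\n^2_\pm U|^2\ge\big(\n^2U(e,e)\pm\n^2U(Je,Je)\big)^2 .
\end{equation}

\section{A Harnack Estimate on K\"ahler Manifolds}

In this section $\Ric\ge-1$, and $C$ denotes absolute constants.

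Let $\vec P_t$ be the Hodge heat semigroup on vector fields, which solves $\partial_tY=\Delta Y-\Ric(Y)$. It is self-adjoint and commutes with $J$. It satisfies $\vec P_t\n f=\n P_tf$ and, by \cite{HSU80}, $|\vec P_tY|\le e^tP_t|Y|$.

Fix a unit vector $\xi\in T_xM$. Let $\rho=\rho_t$ be the heat kernel with pole $x$, and define the smooth vector field $X=X_t$ by
\[
\int\langle X_t,Y\rangle=\langle\vec P_tY(x),\xi\rangle\quad\text{for all }Y .
\]
Put $v=X/\rho$ and $B(\xi,t)=\int\rho|\n v|^2$.

\begin{lemma}\label{kernel}
We have $|v|\le e^t$ and $\int_0^3B(\xi,t)\,dt\le e^6/2$. For $t\ge1$,
\[
\int\frac{(\dv X)^2}{\rho}\le2,\qquad\int\frac{(\dv JX)^2}{\rho}\le2 .
\]
\end{lemma}

\begin{proof}
The bound on $v$ is dual to $|\vec P_tY|\le e^tP_t|Y|$. Since $X$ solves the Hodge heat equation, $\partial_tv=\Delta v+2\n_{\n\log\rho}v-\Ric(v)$. Hence
\[
(\partial_t-\Delta)(\rho|v|^2)=-2\rho|\n v|^2-2\rho\Ric(v,v).
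\]
Integrating over $M\times[\tau,3]$ gives $2\int_\tau^3B\le e^{2\tau}+2\int_\tau^3e^{2t}dt=e^6$. Now let $\tau\to0$.

Next, $\int f\dv X=-\langle\n P_tf(x),\xi\rangle$. The reverse Poincar\'e inequality \cite{BGL14} gives $(1-e^{-2t})|\n P_tf|^2\le P_t(f^2)$. Taking $f=\dv X/\rho$ proves the estimate for $\dv X$. Since $\vec P_t$ commutes with $J$, the field $JX$ is the one associated with $J\xi$, so it satisfies the same estimate.
\end{proof}

\begin{theorem}\label{harnack}
Let $\psi$ be a smooth function such that, for all vectors $Y$,
\begin{equation}\label{hyp}
L\psi(Y)\ge\langle\n\psi,Y\rangle^2+\langle\n\psi,JY\rangle^2-|Y|^2,\qquad\Delta\psi\ge|\n\psi|^2-1 .
\end{equation}
Then there is an absolute constant $C_1$ such that, for all $x,y\in M$,
\[
P_1\psi(y)\le P_3\psi(x)+C_1\big(1+d(x,y)^{4/3}\big).
\]
\end{theorem}

\begin{proof}
Fix $\xi$ and $t\in[1,3]$, and set
\[
Z=\int\rho\big(\langle\n\psi,v\rangle^2+\langle\n\psi,Jv\rangle^2\big),\qquad G=\int\rho|\n\psi|^2 .
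\]
Integration by parts gives
\[
\int\rho\,\n^2\psi(v,v)=-\int\langle\n\psi,v\rangle\dv X-\int\rho\langle\n\psi,\n_vv\rangle,
\]
and the same identity holds with $Jv$ and $JX$. Add the two identities. By the first inequality in \eqref{hyp} and Lemma \ref{kernel},
\[
Z\le e^6+2\sqrt Z+2e^3\sqrt{BG}.
\]
Therefore
\begin{equation}\label{grad}
|\langle\n P_t\psi,\xi\rangle|=\Big|\int\rho\langle\n\psi,v\rangle\Big|\le\sqrt Z\le C\big(1+(BG)^{1/4}\big).
\end{equation}
The second inequality in \eqref{hyp} gives $G\le\partial_t(P_t\psi+t)$ at the base point of $\xi$.

We now integrate along space-time paths, as in \cite{LY86}. Let $d=d(x,y)$; the case $d=0$ is immediate because $P_t\psi+t$ is nondecreasing. Let $\sigma:[0,1]\to M$ be a minimizing geodesic from $y$ to $x$, and put
\[
W(s,t)=P_t\psi(\sigma(s))+t,\qquad B(s,t)=B(\sigma'(s)/d,t).
\]
Then $W_t\ge0$. By \eqref{grad} and Young's inequality,
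\[
|W_s|\le Cd\big(1+(BW_t)^{1/4}\big)\le W_t+Cd+Cd^{4/3}B^{1/3}.
\]
So for every $r\in[1,2]$,
\[
W(0,1)\le W(0,r)\le W(1,r+1)+Cd+Cd^{4/3}\int_0^1B(s,r+s)^{1/3}ds .
\]
Use $W(1,r+1)\le W(1,3)$ and average over $r$. For each fixed $s$, Lemma \ref{kernel} and H\"older's inequality give $\int_1^2B(s,r+s)^{1/3}dr\le C$. The theorem follows.
\end{proof}

\begin{corollary}\label{osc}
Suppose that $\psi$ satisfies \eqref{hyp} and that the diameter is at most $D$, with $D\ge1$. Then
\[
\max\psi-\min P_3\psi\le C\min\{D^{4/3},m^{1/6}D\}.
\]
\end{corollary}

\begin{proof}
Put $\Psi=P_1\psi$. Since $\Delta\psi\ge-1$, we have $\max\Psi\ge\max\psi-1$. So Theorem \ref{harnack} gives the bound $CD^{4/3}$. It remains to prove the bound $Cm^{1/6}D$ when $D\ge\sqrt m$.

For $r=d(x,\cdot)$, Laplacian comparison gives $\Delta r^2\le2n+2\sqrt n\,r\le3n+r^2$ weakly. Hence $P_2(r^2)(x)\le3n(e^2-1)\le40m$, and so $P_2r(x)\le R/2$ with $R=14\sqrt m$.

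Fix $x_0$, put $\Lambda=5C_1R^{1/3}$, and let $y$ maximize $\Psi-\Lambda d(x_0,\cdot)$. Suppose that $d(x_0,y)\ge R$. Take $x$ on a minimizing geodesic from $x_0$ to $y$ with $d(x,y)=R$. Then $\Psi\le\Psi(y)-\Lambda R+\Lambda d(x,\cdot)$ on $M$, and Theorem \ref{harnack} gives
\[
\Psi(y)\le P_2\Psi(x)+2C_1R^{4/3}\le\Psi(y)-\tfrac12\Lambda R+2C_1R^{4/3}<\Psi(y).
\]
This is absurd, so $d(x_0,y)<R$. Applying Theorem \ref{harnack} again,
\[
\max\Psi\le\Psi(y)+\Lambda D\le P_3\psi(x_0)+2C_1R^{4/3}+\Lambda D\le P_3\psi(x_0)+Cm^{1/6}D.\qedhere
\]
\end{proof}

\section{Lower Bounds for the First Nonzero Eigenvalue}

\begin{proof}[Proof of Theorem \ref{main1}]
Rescale so that $D=1$ if $kD^2\le1$, and so that $k=1$ otherwise. In both cases $\Ric\ge-1$ and $D\ge1$, and it suffices to prove
\begin{equation}\label{goal}
\log\frac1{64\mu_1}\le C\min\{D^{4/3},m^{1/6}D\}.
\end{equation}
We may assume $\mu_1<1/64$. Choose a first eigenfunction $f$ with $|f|\le1$ and $f(x)=1$ at some point $x$.

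Apply Yau's theorem with $\theta=1+f/4$, and normalize $\max\vp=-1$. By \eqref{yau},
\[
\Delta\vp\ge f/4-1/16\ge-1 .
\]
The function $\psi=-\log(-\vp)$ has maximum $0$ and satisfies $\n^2\psi=\n^2\vp/|\vp|+d\psi\otimes d\psi$. Since $|\vp|\ge1$, it satisfies \eqref{hyp}.

Suppose that $f(y)\ge3/4$, and take $t=1/(4\mu_1)$. Since $e^{-1/4}\ge3/4$,
\[
0>P_t\vp(y)\ge\vp(y)+\int_0^t\Big(\frac3{16}e^{-\mu_1s}-\frac1{16}\Big)ds\ge\vp(y)+\frac1{64\mu_1}.
\]
So $-\psi\ge\log\frac1{64\mu_1}$ on $\{f\ge3/4\}$.

On the other hand, $P_3(1-f)(x)=1-e^{-3\mu_1}\le3\mu_1$. By Markov's inequality, the heat kernel at time $3$ with pole $x$ gives mass at most $12\mu_1<1/2$ to $\{f<3/4\}$. As $-\psi\ge0$ everywhere,
\[
-P_3\psi(x)\ge\frac12\log\frac1{64\mu_1}.
\]
Corollary \ref{osc} now gives \eqref{goal}.
\end{proof}

\section{A Comparison Theorem on Needles}

In this section and the next, $M$ has diameter at most $\pi$ and $\Ric\ge K$, with $|K|\le\e$. The constants $c,C>0$ and those implied by $O(\cdot)$ depend only on $n$. We fix a small $\delta_0=\delta_0(n)\le1/20$, and then take $\e$ small in terms of $n$. Let $\nu$ be the normalized volume.

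We recall the needle decomposition from \cite[Theorems 1.4 and 1.5, Sections 2--3]{Kl17}; see also \cite{FM02}. Let $u$ be $1$-Lipschitz. Its \emph{needles} are the maximal open geodesic segments along which $u$ increases at unit speed. We parametrize a needle $\gamma$ by $t=u\in(\alpha,\beta)$ and write $e=\n u=\gamma'$.

\begin{enumerate}
\item The needles are disjoint, and their endpoints form a null set. On their union, $\nu$ disintegrates into smooth positive probability densities $w=w_\gamma$ on the needles. We write $\E$ for integration over the set of needles.
\item At almost every point of this union, $e$ has a symmetric approximate derivative $S=\n^2u$, with $Se=0$. It satisfies the Riccati equation along almost every needle, and $a:=w'/w$ obeys
\begin{equation}\label{riccati}
a=\operatorname{tr}S,\qquad-a'=|S|^2+\Ric(e,e).
\end{equation}
\item If $\int f\,d\nu=0$ and $u$ maximizes $\int fu\,d\nu$ among $1$-Lipschitz functions, then the needles cover almost all of $\{f\ne0\}$, and $\int fw\,dt=0$ on almost every needle.
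\end{enumerate}

From \eqref{riccati} and $|S|^2\ge a^2/(n-1)$ we get
\begin{equation}\label{abound}
-\frac C{\beta-t}\le a\le\frac C{t-\alpha}.
\end{equation}
In particular $w\le C/(\beta-\alpha)$, and $w\ge c/(\beta-\alpha)$ on the middle half of the needle. Moreover, a subinterval occupying a definite fraction of the needle has mass bounded below.

Suppose from now on that $u$ takes values in $I=[-\pi/2,\pi/2]$, and put $s(t)=\pi/2-|t|$. The model drift $a_0=-T_K$ is odd and satisfies $a_0'=-K-a_0^2$ and $|a_0|\le C\e$. Write $\bar\mu=\bar\mu(2,K,\pi)$. Let $F$ be the odd increasing Neumann eigenfunction on $I$,
\[
F''+a_0F'=-\bar\mu F,\qquad F(\pi/2)=1 .
\]
As $K\to0$, we have $\bar\mu\to1$ and $F\to\sin$ smoothly. In particular $cs\le F'\le Cs$.

On a needle, put
\[
\eta=a-a_0,\qquad\zeta=S(Je,Je)-a_0,\qquad Q=-\eta'-2a_0\zeta .
\]
By \eqref{riccati},
\begin{equation}\label{Q}
Q=|S-a_0\,Je\otimes Je|^2+\Ric(e,e)-K\ge c(\eta^2+\zeta^2).
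\end{equation}
Let $\delta=\pi-(\beta-\alpha)$. We call $\gamma$ \emph{long} if $\delta\le\delta_0$, and \emph{short} otherwise. For a long needle, set $I_\gamma=\{s>2\delta\}$ and
\[
\dd=\delta+\int_{I_\gamma}s^2Q\,w,\qquad\ell=\int_{I_\gamma}a_0\Big(\frac\eta2+\zeta\Big)F'^2\,w .
\]
For a short needle, set $\dd=1$ and $\ell=0$.

On $I_\gamma$, the distance $r(t)$ to the ends of $\gamma$ lies between $s/2$ and $s$, so $|\eta|\le C/s$. Integrating by parts gives $\int_{I_\gamma}s^2(-\eta')w\le C$. Since $|2a_0\zeta|\le Q/2+C$, we obtain
\begin{equation}\label{apriori}
\dd\le C,\qquad|\ell|\le C\e\sqrt\dd .
\end{equation}
When $\delta=0$, boundary terms here and below are understood as limits. We write $\|f\|_\gamma^2=\int(f^2+f'^2)w$.

\begin{theorem}\label{needle}
Let $f$ be a Lipschitz function on $\gamma$ with $\int fw=0$. There is a number $A$, equal to zero if $\gamma$ is short, such that $A^2\le C\int f^2w$ and
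\[
\int(f'^2-\bar\mu f^2)w\ge c\big(A^2\dd+\|f-AF\|_\gamma^2\big)+A^2\ell/\bar\mu .
\]
\end{theorem}

\begin{proof}
We use standard facts about densities satisfying \eqref{abound}. The Neumann spectrum $0<\lambda<\lambda_2\le\cdots$ is discrete, the eigenfunctions are bounded, and the first nonconstant one is monotone. On a long needle, $\lambda\le C$ and the first eigenfunction satisfies $\|\vp\|_\infty\le C\|\vp\|_{L^2(w)}$.

\emph{Step 1: the Dirichlet problem.} An eigenfunction $\vp$ with eigenvalue $\lambda_j$ satisfies
\[
\vp'w=\lambda_j\int_t^\beta\vp w=-\lambda_j\int_\alpha^t\vp w .
\]
So \eqref{abound} gives $|\vp'|\le C\lambda_j\|\vp\|_\infty r$. It follows that $h=\vp'\sqrt w$ is Lipschitz and vanishes at the ends. It solves
\[
-h''+Vh=\lambda_jh,\qquad V=a^2/4-a'/2\ge K/2 .
\]
The functions $h$ belonging to different eigenvalues are orthogonal. By min--max,
\[
\lambda\ge\pi^2/(\pi-\delta)^2+K/2,\qquad\lambda_2\ge4+K/2 .
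\]
On a short needle this gives $\lambda\ge\bar\mu+c$, which proves the theorem in that case.

Assume now that $\gamma$ is long. Let $\vp$ be the increasing first eigenfunction, normalized by $\int\vp'^2w=\int F'^2w=:N\in[c,C]$. We claim that
\begin{equation}\label{slope}
cr\le\vp'\le Cr .
\end{equation}
The upper bound was shown above. The function $\vp$ is bounded and monotone, with mean zero and norm bounded below. Hence $|\vp|\ge c$ within distance $c$ of either end, and \eqref{abound} gives the lower bound there. In between, $\vp'w$ first increases and then decreases, so it is at least $c$.

\emph{Step 2: closeness to the model.} We show that
\begin{equation}\label{close}
|\lambda-\bar\mu|+\|\vp-F\|_\gamma\le C\sqrt\dd .
\end{equation}
Let $\theta$ be a cutoff that vanishes for $s\le2\delta$, equals one for $s\ge3\delta$, and has $|\theta'|\le1/\delta$. If $\delta=0$, take $\theta=1$. For a test function $\xi$,
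\[
\int\theta F'\xi'w=\int\xi\,(\bar\mu\theta F-\theta'F'-\theta\eta F')\,w .
\]
Since $F'\le Cs$, it follows from \eqref{Q} that
\[
\Big|\int(F'\xi'-\bar\mu F\xi)w\Big|\le C\sqrt\dd\,\|\xi\|_\gamma .
\]
Let $b_j$ be the coefficients of $F$ in an orthonormal eigenbasis, with $\lambda_0=0$ and $\lambda_1=\lambda$. The last inequality says that
\[
\sum_jb_j^2\,\frac{(\lambda_j-\bar\mu)^2}{1+\lambda_j}\le C\dd .
\]
For $j\ne1$ we have $|\lambda_j-\bar\mu|\ge c(1+\lambda_j)$. So $F$ is within $C\sqrt\dd$ of its projection on $\vp$, which is a positive multiple of $\vp$. If $\dd$ is small, then $b_1^2\ge c$, and \eqref{close} follows from the normalization. If $\dd\ge c$, then \eqref{close} is trivial.

\emph{Step 3: the eigenvalue.} The number $\bar\mu$ is the first Dirichlet eigenvalue on $I$ for the potential $V_0=a_0^2/4-a_0'/2$. Stretching $(\alpha,\beta)$ affinely onto $I$ changes $V_0$ by $O(\e\delta)$. So the corresponding eigenvalue on $(\alpha,\beta)$ is at least $\bar\mu+c\delta$. Also
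\[
V-V_0=\frac{\eta^2}4+\frac Q2+a_0\Big(\frac\eta2+\zeta\Big).
\]
Testing with $h=\vp'\sqrt w$ gives
\[
(\lambda-\bar\mu)N\ge c\delta+\int\Big(\frac Q2+a_0\Big(\frac\eta2+\zeta\Big)\Big)\vp'^2w .
\]
By \eqref{Q}, the part of the integral outside $I_\gamma$ is at least $-C\e^2\delta$. On $I_\gamma$, the term with $Q$ is at least $c\int_{I_\gamma}s^2Qw$ by \eqref{slope}. Replacing $\vp'^2$ by $F'^2$ in the other term costs at most
\[
C\e\int_{I_\gamma}s\sqrt Q\,|\vp'-F'|\,w\le C\e\dd .
\]
Thus $(\lambda-\bar\mu)N\ge c\dd+\ell$. With \eqref{apriori} and \eqref{close}, this gives
\[
\int(\vp'^2-\bar\mu\vp^2)w=(\lambda-\bar\mu)N/\lambda\ge c\dd+\ell/\bar\mu .
\]
Finally, write $f=A\vp+f_2$ with $f_2$ orthogonal to $1$ and $\vp$. Then $\int(f_2'^2-\bar\mu f_2^2)w\ge c\|f_2\|_\gamma^2$, and $\|f-AF\|_\gamma^2\le2\|f_2\|_\gamma^2+CA^2\dd$. The theorem follows.
\end{proof}

\section{The Optimal Lower Bound at Small Scales}

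We prove the inequality in Theorem \ref{main2}. Rescale so that $D=\pi$, and suppose for a contradiction that $\mu_1<\bar\mu$.

Let $f$ be a first eigenfunction with $\int f^2d\nu=1$. Choose $u$ as in (3) and add a constant so that $u(M)\subset I$. The nodal set of $f$ is null, so the needles cover almost all of $M$. Let $A=A_\gamma$ be given by Theorem \ref{needle}, and let $\n^\perp f$ be the part of $\n f$ orthogonal to $e$. Put
\[
\cD=\E\big[A^2\dd+\|f-AF\|_\gamma^2\big]+\int|\n^\perp f|^2d\nu .
\]
Integrating Theorem \ref{needle} over the needles gives
\begin{equation}\label{master}
0>\mu_1-\bar\mu\ge c\cD+\E[A^2\ell]/\bar\mu .
\end{equation}
We will show that $|\E[A^2\ell]|\le C\e\cD$. The first lemma removes the weight $A^2$ and does not use the complex structure.

\begin{lemma}\label{amplitude}
We have $\E\dd\le C\cD$. Moreover, there is a constant $A_0$ with $|A_0|\le C$ and $|\E[(A^2-A_0^2)\ell]|\le C\e\cD$.
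\end{lemma}

\begin{proof}
Since $\E A^2\le C$, \eqref{apriori} and \eqref{master} give $\cD\le C\e\sqrt\cD$, that is, $\cD\le C\e^2$. As $\int f^2d\nu=1$, it follows that $\E A^2\ge1/4$. So some needle has $\delta\le C\e^2$.

We use the almost rigidity theorem of Ketterer, Kitabeppu and Lakzian \cite{KKL23}. It says that an $n$-manifold with $\Ric\ge-o(1)$, diameter at most $\pi$ and $\mu_1\le1+o(1)$ is Gromov--Hausdorff close to a segment or a circle of diameter $\pi$. Let $p$ and $q$ be a maximum and a minimum point of $u$. As $\e\to0$, we have $u(p)-u(q)\to\pi$, and hence $d(p,\cdot)+d(q,\cdot)\to\pi$ uniformly. So for small $\e$, the function $u$ is within $1/100$ of $\pi/2-d(p,\cdot)$. The ball $\mathcal B=B(p,0.6)$ therefore contains $\{u\ge1\}$, and $F(u)\ge c$ on $\mathcal B$.

On each needle, $f/F=A+(f-AF)/F$. Hence $\int_{\mathcal B}|\n(f/F(u))|^2d\nu\le C\cD$. Let $A_0$ be the mean of $f/F(u)$ on $\mathcal B$. Then $|A_0|\le C$ because $\nu(\mathcal B)\ge c$, and Buser's Poincar\'e inequality \cite{Bu82} gives
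\[
\int_{\mathcal B}(A-A_0)^2d\nu\le C\cD .
\]
Every long needle has mass at least $c$ in $\mathcal B$. Denoting by $H$ the complement of the union of the long needles, we get
\[
\E[(A-A_0)^2;\text{long}]\le C\cD,\qquad A_0^2\,\nu(H\cap\mathcal B)\le C\cD .
\]
The first bound and $\E A^2\ge1/4$ give $A_0^2\ge c$. Using $\dd\le C$, we conclude that
\begin{equation}\label{long}
\E[\dd;\text{long}]+\nu(H\cap\mathcal B)\le C\cD .
\end{equation}
By \eqref{apriori} and the Cauchy--Schwarz inequality, $|\E[(A^2-A_0^2)\ell]|\le C\e\cD$.

It remains to bound $\nu(H)$. Let $\Sigma\subset\{u\ge3/2\}$ be the closure of the set of upper endpoints of long needles, and put
\[
\tilde u(x)=\max_{y\in\Sigma}\big(u(y)-d(x,y)\big).
\]
Then $\tilde u$ is $1$-Lipschitz and $\tilde u\le u$, with equality on $\Sigma$ and on the long needles. The needles of $\tilde u$ cover almost all of $M\setminus\Sigma$, and $\tilde u\ge3/2$ at their upper ends. By \eqref{abound}, each of them has mass at least $c$ in $\{\tilde u\ge1\}\subset\mathcal B$.

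A needle of $\tilde u$ either lies in $H$ or contains one long needle $\gamma$ of $u$. Those of the first kind, together with $\Sigma\cap H$, have total measure at most $C\nu(H\cap\mathcal B)$. In a needle of the second kind, the part outside $\gamma$ has length at most $\delta_\gamma$, hence mass at most $C\delta_\gamma$. We choose $\delta_0$ so that this mass is at most $1/2$. These parts then have total measure at most $C\E[\delta;\text{long}]$. So \eqref{long} gives $\nu(H)\le C\cD$, and the lemma follows.
\end{proof}

The next lemma is where we use that $M$ is closed and K\"ahler.

\begin{lemma}\label{cancel}
We have $|\E\ell|\le C\e\,\E\dd$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of the intervals $I_\gamma$ of the long needles. By the definition of $\dd$ and \eqref{Q},
\begin{equation}\label{errors}
\nu(M\setminus\Omega)+\int_\Omega s^2(Q+\eta^2+\zeta^2)\,d\nu\le C\E\dd .
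\end{equation}
For a function $b$ on $I$ with $|b|\le Cs$, put
\[
\cN(b)=\int_\Omega b(u)\,\eta\,d\nu,\qquad\cZ(b)=\int_\Omega b(u)\,\zeta\,d\nu .
\]
Let $\mathcal Y$ be the space of even functions $\psi=\tilde\psi\cos^2t$, where $\tilde\psi$ is $C^1$ in the interior of $I$ and $\|\psi\|:=\sup(|\tilde\psi|+|\tilde\psi'|)$ is finite. We first consider $\psi$ with $1\le\tilde\psi\le3$ and $|\tilde\psi'|\le1$.

Multiply $-\eta'=Q+2a_0\zeta$ by $\psi w$ and integrate by parts on $I_\gamma$. The boundary terms are $O(\delta)$, so \eqref{errors} gives
\begin{equation}\label{R}
\cN(\psi'+a_0\psi)-2\cZ(a_0\psi)=O(\E\dd).
\end{equation}

Define $\chi$ by $\chi'=\sqrt\psi$ and $\chi(0)=0$, so that $|\chi''|\le3$ and $\chi'\le2s$. We want to apply \eqref{bochner} to $\chi(u)$, which has to be regularized outside $\Omega$. Let $U^+$ be the infimum of all functions $z+2d(\cdot,y)^2$, with $z\in\mathbb R$ and $y\in M$, that lie above $\chi(u)$. Let $U^-$ be the supremum of all functions $z-2d(\cdot,y)^2$ that lie below $\chi(u)$. By Laplacian comparison, $\Delta U^+\le C$ and $\Delta U^-\ge-C$ weakly.

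We claim that $U^\pm=\chi(u)$ on $\Omega$. Let $x\in\Omega$ and $t=u(x)$. For a suitable $z$,
\[
\chi(t')\le z+2\big(t'-t+\chi'(t)/4\big)^2\quad\text{for all }t'\in I,
\]
with equality at $t'=t$. Since $\chi'(t)/4\le s/2$, the needle through $x$ contains a point $y$ with $u(y)=t-\chi'(t)/4$. As $u$ is $1$-Lipschitz, $z+2d(\cdot,y)^2$ touches $\chi(u)$ from above at $x$. The argument for $U^-$ is symmetric.

Let $U$ minimize the Dirichlet energy subject to $U^-\le U\le U^+$. The Lewy--Stampacchia inequality \cite{GM15} says that
\[
\min(\Delta U^-,0)\le\Delta U\le\max(\Delta U^+,0).
\]
Thus $|\Delta U|\le C$ and $U\in W^{2,2}$. We also have $|\n U|\le C$, because $U=P_1U-\int_0^1P_t\Delta U\,dt$ and $|\n P_t\xi|\le Ct^{-1/2}\|\xi\|_\infty$ for $t\le1$. Almost everywhere on $\Omega$,
\[
\n U=\chi'e,\qquad\n^2U=\chi''\,e\otimes e+\chi'S .
\]

Apply \eqref{bochner} to $U$. On $\Omega$ use \eqref{diag} and $\Ric\ge K$. Off $\Omega$ discard the Hessian terms, and use \eqref{errors} and the bounds on $\Delta U$ and $\n U$. We obtain
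\begin{align*}
\int_\Omega\Big[\big(\chi''+\chi'(a_0+\eta)\big)^2-\big(\chi''+\chi'(a_0+\zeta)\big)^2\Big]d\nu&\ge-C\E\dd,\\
\int_\Omega\Big[\big(\chi''+\chi'(a_0+\eta)\big)^2-\big(\chi''-\chi'(a_0+\zeta)\big)^2-2K\psi\Big]d\nu&\ge-C\E\dd .
\end{align*}
Up to the term $\psi(\eta^2-\zeta^2)$, which is controlled by \eqref{errors}, the two integrands are
\[
(\psi'+2a_0\psi)(\eta-\zeta)\quad\text{and}\quad2a_0\psi'-2K\psi+\psi'(\eta+\zeta)+2a_0\psi(\eta-\zeta).
\]
Since $a_0'+a_0^2+K=0$, integration by parts gives
\[
\int_{I_\gamma}(2a_0\psi'-2K\psi)w=-2\int_{I_\gamma}a_0\psi\eta w+O(\delta).
\]
Therefore
\begin{equation}\label{XY}
(\cN-\cZ)(\psi'+2a_0\psi)\ge-C\E\dd,\qquad\cN(\psi')+\cZ(\psi'-2a_0\psi)\ge-C\E\dd .
\end{equation}
The two left-hand sides add up to twice the left-hand side of \eqref{R}. So each of them is $O(\E\dd)$ in absolute value. Writing $\psi=(\psi+2\cos^2t)-2\cos^2t$, we see that the same is true for every $\psi\in\mathcal Y$ with $\|\psi\|\le1$.

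Let $\Xi$ be the supremum of $|\cN(\psi')|+|\cZ(\psi')|$ over such $\psi$. It is finite by \eqref{errors}. The function $a_0\psi$ is odd, so $\Psi(t)=\int_{-\pi/2}^ta_0\psi$ belongs to $\mathcal Y$, with $\|\Psi\|\le C\e\|\psi\|$. Hence
\[
|\cN(a_0\psi)|+|\cZ(a_0\psi)|\le C\e\,\Xi\,\|\psi\| .
\]
The two-sided form of \eqref{XY} now gives $\Xi\le C\E\dd+C\e\Xi$, so $\Xi\le C\E\dd$. Finally, $\psi=F'^2$ belongs to $\mathcal Y$ with $\|\psi\|\le C$, and $\E\ell=\frac12\cN(a_0\psi)+\cZ(a_0\psi)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{main2}]
Lemmas \ref{amplitude} and \ref{cancel} give $|\E[A^2\ell]|\le C\e\cD$. For small $\e$, \eqref{master} then reads $0>(c-C\e)\cD\ge0$, a contradiction.
\end{proof}

\section{Sharpness and Comparison with Earlier Bounds}

Let $K\in\mathbb R$ and $D>0$, with $D<\pi/\sqrt K$ if $K>0$. By \cite[Section 5]{AC13}, there are metrics on $S^2$ with curvature at least $K$ whose diameters tend to $D$ and whose first eigenvalues tend to $\bar\mu(2,K,D)$. These metrics are K\"ahler. Multiplying by a sufficiently small $\mathbb{CP}^{m-1}$ preserves $\Ric\ge K$ and $\mu_1$, and changes the diameter arbitrarily little. Since $\bar\mu$ is continuous in $D$, this proves the optimality in Theorem \ref{main2}. By \eqref{laws} with $n=2$, the same examples show that the power $2/3$ in Theorem \ref{main1} cannot be lowered below $1/2$.

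Next we compare the three models. The Neumann eigenvalue for a drift $a$ is the Dirichlet eigenvalue for the potential $a^2/4-a'/2$. First-order perturbation theory therefore gives, in each case,
\begin{equation}\label{expansion}
\frac{\pi^2}{D^2}+\frac K2+\Theta\Big(\frac1{12}-\frac1{2\pi^2}\Big)K^2D^2+O(|K|^3D^4).
\end{equation}
For Theorem \ref{Kroger}, $\Theta=\frac14+\frac1{4m-2}$. For Theorem \ref{LW} with $\k_1=\k_2=K/(2m+2)$, $\Theta=\frac14+\frac{m+7}{4(m+1)^2}$. For Theorem \ref{main2}, $\Theta=\frac34$, which is larger than both when $m\ge2$.

\begin{proof}[Proof of Theorem \ref{main3}]
Take Fermi coordinates $(t,z_1,z_2)\in\mathbb R\times\mathbb R\times\mathbb R^{2m-2}$ along a geodesic $\gamma$, with $z_1$ in the direction $J\gamma'$. Put $k_1=4\k$, $k_2=\k$ and $z=\tau y$. The Christoffel symbols in $(t,z)$ are $O(|z|)$, and $\Gamma^{z_j}_{tt}=k_jz_j+O(|z|^2)$. So as $\tau\to0$, the Christoffel symbols in $(t,y)$ converge locally uniformly to those of the connection $\n^0$ whose geodesics satisfy
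\[
t''=0,\qquad y_j''=-k_jy_j\,t'^2 .
\]

Fix a small $\theta>0$, so that $w_j=c_{k_j+\theta}$ is positive on $[-D/2,D/2]$. Put $Y_j=y_j/w_j(t)$, $q_j=|Y_j|^2$ for $j=1,2$, and $q_0=(2t/D)^2$. Along a $\n^0$-geodesic, with $T=T_{k_j+\theta}(t)$,
\[
q_j''=2|Y_j'|^2+2Tt'q_j'+2\theta q_jt'^2 .
\]
Completing the square gives, for $N\ge1$ and $j=1,2$,
\[
(e^{Nq_j})''\ge Ne^{Nq_j}\big(2|Y_j'|^2+(2\theta q_j-T^2/N)t'^2\big)\ge2N|Y_j'|^2-C't'^2 .
\]
Here $C'$ is independent of $N$, because $2\theta q_j-T^2/N$ is negative only where $Nq_j\le T^2/(2\theta)$. Also $(e^{Nq_0})''\ge8ND^{-2}t'^2$. So for large $N$, the function $\Phi=\sum_{j=0}^2e^{Nq_j}$ has positive definite $\n^0$-Hessian.

The smooth domain $\{\Phi\le e^N\}$ is compactly contained in the box $\{q_0,q_1,q_2<1\}$, and these domains exhaust the box as $N\to\infty$. For small $\tau$, the Riemannian Hessian of $\Phi$ is positive definite on the domain, so its boundary is strictly convex. Joining points through the axis shows that its diameter is at most $D$.

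The cross-sections of the box have volume proportional to $w_1w_2^{2m-2}$. Use the model eigenfunction of Theorem \ref{LW}, as a function of $t$ with its mean subtracted, in the Rayleigh quotient. Letting $\tau\to0$, then $N\to\infty$, and then $\theta\to0$ gives
\[
\limsup\mu_1\le\bar\mu_{LW}(m,\k,\k,D).
\]
The reverse inequality follows from Theorem \ref{LW} and the monotonicity of $\bar\mu_{LW}$ in $D$.
\end{proof}

\begin{thebibliography}{FWY26}
\bibitem[AC13]{AC13} B. Andrews and J. Clutterbuck, Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue, Anal. PDE 6 (2013).
\bibitem[BGL14]{BGL14} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.
\bibitem[BQ00]{BQ00} D. Bakry and Z. Qian, Some new results on eigenvectors via dimension, diameter, and Ricci curvature, Adv. Math. 155 (2000).
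\bibitem[Bu82]{Bu82} P. Buser, A note on the isoperimetric constant, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).
\bibitem[CMS23]{CMS23} F. Cavalletti, A. Mondino and D. Semola, Quantitative Obata's theorem, Anal. PDE 16 (2023).
\bibitem[FWY26]{FWY26} J. Fan, M. Wang and X. Yang, Optimal first eigenvalue estimates for positive holomorphic sectional curvature, arXiv:2611.30482.
\bibitem[FM02]{FM02} M. Feldman and R. McCann, Monge's transport problem on a Riemannian manifold, Trans. Amer. Math. Soc. 354 (2002).
\bibitem[GM15]{GM15} N. Gigli and S. Mosconi, The abstract Lewy--Stampacchia inequality and applications, J. Math. Pures Appl. 104 (2015).
\bibitem[GPSS]{GPSS} B. Guo, D. H. Phong, J. Song and J. Sturm, Sobolev inequalities on K\"ahler spaces, arXiv:2311.00221.
\bibitem[GPS]{GPS} B. Guo, D. H. Phong and J. Sturm, Green's functions and complex Monge--Amp\`ere equations, arXiv:2202.04715.
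\bibitem[HSU80]{HSU80} H. Hess, R. Schrader and D. Uhlenbrock, Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds, J. Differential Geom. 15 (1980).
\bibitem[KKL23]{KKL23} C. Ketterer, Y. Kitabeppu and S. Lakzian, The rigidity of sharp spectral gap in non-negatively curved spaces, Nonlinear Anal. 228 (2023).
\bibitem[Kl17]{Kl17} B. Klartag, Needle decompositions in Riemannian geometry, Mem. Amer. Math. Soc. 249 (2017).
\bibitem[Kr92]{Kr92} P. Kr\"oger, On the spectral gap for compact manifolds, J. Differential Geom. 36 (1992).
\bibitem[LY80]{LY80} P. Li and S.-T. Yau, Estimates of eigenvalues of a compact Riemannian manifold, Proc. Sympos. Pure Math. 36 (1980).
\bibitem[LY86]{LY86} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986).
\bibitem[LW20]{LW20} X. Li and K. Wang, Lower bounds for the first eigenvalue of the Laplacian on K\"ahler manifolds, arXiv:2010.12792.
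\bibitem[Li58]{Li58} A. Lichnerowicz, \emph{G\'eom\'etrie des groupes de transformations}, Dunod, 1958.
\bibitem[Liu14]{Liu14} G. Liu, K\"ahler manifolds with Ricci curvature lower bound, Asian J. Math. 18 (2014).
\bibitem[Mu09]{Mu09} O. Munteanu, A sharp estimate for the bottom of the spectrum of the Laplacian on K\"ahler manifolds, J. Differential Geom. 83 (2009).
\bibitem[RS22]{RS22} B. Rutkowski and S. Seto, Explicit lower bound of the first eigenvalue of the Laplacian on K\"ahler manifolds, arXiv:2207.10966.
\bibitem[WY25]{WY25} M. Wang and X. Yang, First eigenvalue estimates on complete K\"ahler manifolds, arXiv:2507.09203.
\bibitem[Ya78]{Ya78} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I, Comm. Pure Appl. Math. 31 (1978).
\bibitem[ZY84]{ZY84} J. Q. Zhong and H. C. Yang, On the estimate of the first eigenvalue of a compact Riemannian manifold, Sci. Sinica Ser. A 27 (1984).
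\end{thebibliography}

\end{document}
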